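\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Simpler Proofs of EFX Guarantees under Ordinal Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the two main theorems of Markakis and Santorinaios (AAMAS 2023) on dividing indivisible items among $n$ agents who partly agree on how the items compare. The first gives a $2/3$-EFX allocation when additive agents have the same $n$ best items. The second, and by far the harder one, gives an exact EFX allocation when cancelable agents share a ranking of the items into tiers of size at most three. We give short, self-contained proofs of both, including the polynomial running time. The first follows from one round of picking in which the items outside the top set count double. For the second, we replace the original case analysis by cycle elimination in a graph that also records envy for bundles after a trade with the unallocated items. This proof works for any number of agents and for a wider class of valuations.
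\end{abstract}

\section{Introduction}

When items cannot be split, envy may be unavoidable, and much of discrete fair division asks how little of it can be guaranteed. A central benchmark is envy-freeness up to any good (EFX) \cite{CKM}, under which no agent prefers a proper subset of another bundle to her own bundle. Whether EFX allocations always exist for additive valuations is a well-known open problem, so it is natural to settle for approximations or to restrict the preferences.

One restriction has a particularly transparent solution. Plaut and Roughgarden \cite{PR} showed that if all agents rank the items identically, it suffices to hand them out from best to worst by envy cycle elimination. Markakis and Santorinaios \cite{MS} weakened this assumption in two ways, and proved that the following can be computed in polynomial time:
\begin{itemize}
\item a $2/3$-EFX allocation, if the $n$ agents are additive and have a common set of top $n$ items;
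\item an EFX allocation, if $n\ge 3$ and the agents are cancelable and have a common ranking into tiers of at most three items.
\end{itemize}
The proof of the second result is much more intricate than that of \cite{PR}. It has three cases, according to the number of sources of the envy graph, and five subcases, several of which branch again. Our aim is to recover the simplicity of the common ranking argument.

\subsection{Contribution}

We reprove both theorems at full strength, using no result of \cite{MS}.

For a common top set (Section~\ref{sec:top}), the original proof is already short and our gain is modest. We keep its plan, but a single inequality replaces its three-item threshold test and its separate analyses of two kinds of agents. The intermediate partial allocation is also exactly EFX, rather than $2/3$-EFX.

Our main contribution is the proof for tiers (Section~\ref{sec:tiers}). We enlarge the envy graph so that \emph{every} source can take another item of the current tier. Cycles of the larger graph can be eliminated as usual, unless they pass through two bundles that already contain items of the tier. That can happen only before the third item is placed, and it is handled by choosing the second item properly and eliminating one cycle by hand. We never count sources or predict which agents will become sources. Moreover, this step is valid for all monotone valuations. Cancelability is needed only to compare items from different tiers.

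\subsection{Related work}

EFX allocations exist for three additive agents \cite{CGM}, but may fail to exist for three monotone agents and eight items \cite{AMM}. For arbitrarily many additive agents, the factor $0.618$ was obtained in \cite{AMN,FHL}. A recent preprint \cite{HV} improves it to about $0.648$ by a long argument, and another version of it announces $1/\sqrt2$, which would imply the existence part of Theorem~\ref{thm:top}.

The plan of Section~\ref{sec:top} is to build bundles of one or two items and then run envy cycle elimination \cite{LMMS}. It comes from \cite{AMN,FHL}, and the idea of compensating some agents with leftover top items comes from \cite{MS}. Amanatidis et al.\ \cite{AKMS} give another $2/3$-EFX algorithm for a common top set, which also has a groupwise maximin share guarantee. It passes through the same intermediate goal as \cite{MS} and as we do. We have not compared our picking rule with theirs in detail, and claim no priority for it.

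For tiers, the only earlier proof we know is that of \cite{MS}, from which we keep the induction on tiers and the reallocation of bundles along envy paths. Passing on a modified bundle while returning items to a pool is due to Chaudhury et al.\ \cite{CKMS}. Our graph is a relative of the champion graphs of \cite{CGM,BCFF}, restricted to trades that stay within one tier and preserve the size of a bundle.

\section{Model and Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and let $M$ be a set of $m$ items. As in \cite{MS}, each agent $i$ has a nonnegative monotone valuation $v_i$ on the subsets of $M$. Evaluating $v_i$ on a set counts as one step. A \emph{partial allocation} $\mathcal A=(A_1,\dots,A_n)$ consists of disjoint, possibly empty, bundles. It is an \emph{allocation} if the bundles cover $M$. We write $g$ for $\{g\}$.

\subsection{Basic definitions}

A valuation is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$. Given $\mathcal A$, agent $i$ \emph{envies} a set $B\subseteq M$ if $v_i(B)>v_i(A_i)$. The set $B$ need not be anyone's bundle.

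\begin{definition}[$\alpha$-EFX]
For $\alpha\in[0,1]$, a partial allocation is $\alpha$-EFX if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus g)$ for all $i,j\in N$ and $g\in A_j$. It is EFX if this holds with $\alpha=1$.
\end{definition}

\subsection{Envy cycle elimination}

The envy graph has an edge $i\to j$ when $i$ envies $A_j$. A \emph{source} is a vertex with no incoming edge. The Envy Cycle Elimination algorithm (ECE) repeats the following until no item is left. While there is a cycle, every agent on it takes the bundle of her successor. Then a source receives an unallocated item.

\begin{theorem}[\cite{LMMS}]\label{thm:ece}
ECE completes any partial allocation in polynomial time without making any agent worse off. Each final bundle $A_j$ is either an initial bundle, or contains an initially unallocated item $h$ such that nobody envies $A_j\setminus h$.
\end{theorem}

Indeed, eliminating a cycle lowers the number of edges, no step harms any agent, and we can take $h$ to be the item added last to $A_j$.

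\section{Agreement on top items}\label{sec:top}

Let the valuations be additive, and assume $m>n$, as otherwise bundles of at most one item suffice. A \emph{common top set} is a set $H$ of $n$ items such that $v_i(t)\ge v_i(g)$ for all $i\in N$, $t\in H$ and $g\notin H$.

An agent who picks an item outside $H$ can later be given a top item as well, and this at least doubles her value. We let her take that into account when she picks. Define
\[
w_i(g)=\begin{cases} v_i(g) & \text{if } g\in H,\\ 2v_i(g) & \text{if } g\notin H.\end{cases}
\]

\begin{algorithm}[H]
\caption{$2/3$-EFX for a common top set $H$}\label{alg:top}
\begin{algorithmic}[1]
\State For $i=1,\dots,n$, agent $i$ picks an available item $g_i$ that maximizes $w_i$.
\State Give one unpicked item of $H$ to each agent who picked outside $H$.
\State Complete the allocation by ECE.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:top}
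For additive valuations with a common top set, Algorithm~\ref{alg:top} returns a $2/3$-EFX allocation in polynomial time.
\end{theorem}

\begin{proof}
Let $L$ be the set of items not picked in line 1. Since $|H|=n$, line 2 hands out exactly the items of $H\cap L$. Call the resulting partial allocation $\mathcal S$, and the output $\mathcal A$. For every agent $i$,
\begin{equation}\label{eq:pick}
v_i(A_i)\ \ge\ v_i(S_i)\ \ge\ w_i(g_i)\ \ge\ w_i(g)\qquad\text{for all } g\in L.
\end{equation}
The middle inequality holds because a pick outside $H$ is joined by an item that is at least as valuable.

A bundle of $\mathcal S$ is a singleton, or consists of some $t\in H\cap L$ and one item outside $H$. Either item of such a pair is worth at most $v_i(t)=w_i(t)$ to $i$. So by \eqref{eq:pick}, nobody envies a proper subset of a bundle of $\mathcal S$. By Theorem~\ref{thm:ece}, any other final bundle $A_j$ contains an item $h\in L\setminus H$ such that nobody envies $A_j\setminus h$. Now \eqref{eq:pick} gives $v_i(h)\le\frac12v_i(A_i)$, and hence $v_i(A_j)\le\frac32v_i(A_i)$. All three lines take polynomial time.
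\end{proof}

\section{Tiered rankings}\label{sec:tiers}

We turn to exact EFX, and first recall the two assumptions.

\begin{definition}[\cite{MS}]
A common tiered ranking is an ordered partition $(M_1,\dots,M_\ell)$ of $M$ such that $v_i(g)\ge v_i(h)$ for every agent $i$ whenever $g$ lies in an earlier tier than $h$. Its size is $\max_k|M_k|$.
\end{definition}

\begin{definition}[\cite{BCFF}]
A valuation $v$ is cancelable if $v(X\cup g)>v(Y\cup g)$ implies $v(X)>v(Y)$, for all $X,Y\subseteq M$ and $g\notin X\cup Y$.
\end{definition}

\begin{theorem}\label{thm:tiers}
For any number of agents with cancelable valuations and a common tiered ranking of size at most $3$, an EFX allocation exists and can be computed in polynomial time.
\end{theorem}

In contrapositive form, cancelability says that a weak inequality survives adding a new item to both sides. Starting from $v_i(h)\le v_i(g)$ and adding the items of a set $S$ one at a time, we get
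\begin{equation}\label{eq:exchange}
v_i(S\cup h)\le v_i(S\cup g)\qquad\text{if $g$ lies in an earlier tier than $h$, and } g,h\notin S.
\end{equation}
We will use nothing else about the valuations, apart from monotonicity. Each tier is allocated by the next proposition, which for $|T|=1$ is one round of ECE.

\begin{proposition}\label{prop:three}
Let the valuations be monotone, let $\mathcal C$ be a partial allocation, and let $T$ be a set of at most three unallocated items. In $O(n^4)$ steps, one can add all the items of $T$ to the bundles of $\mathcal C$ and permute the bundles, so that in the resulting partial allocation $\mathcal A$,
\begin{enumerate}
\item[(a)] $v_i(A_i)\ge v_i(C_i)$ for every agent $i$;
\item[(b)] nobody envies $A_j\setminus g$, for any $j\in N$ and $g\in A_j\cap T$.
\end{enumerate}
\end{proposition}

\subsection{The swap graph}

Fix $\mathcal C$ and $T$. A \emph{state} is a partial allocation $\mathcal A$ obtained from $\mathcal C$ by adding some items of $T$ and permuting the bundles. The remaining items of $T$ form the \emph{pool} $P$. A bundle is \emph{loaded} if it meets $T$. A \emph{variant} of $A_j$ is a set $B$ with
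\[
A_j\setminus T\ \subseteq\ B\ \subseteq\ A_j\cup P\qquad\text{and}\qquad |B|=|A_j|.
\]
In words, items of $T$ may be traded one for one with the pool. Every bundle is a variant of itself, and an unloaded bundle has no other variant.

The \emph{swap graph} of a state has an edge $i\to j$ when $i$ envies some variant of $A_j$. Loops are allowed, and count both as cycles and as incoming edges. Every agent is considered reachable from herself. We change the state by two kinds of moves.
\begin{itemize}
\item \textbf{Insertion.} A source of the swap graph receives an item from the pool.
\item \textbf{Rotation.} Every agent on a cycle of the swap graph replaces her bundle by a variant, which she envies, of her successor's bundle. We require that at most one bundle is \emph{altered} by a trade with the pool, and that the others are passed on as they are. Thus the bundles stay disjoint.
\end{itemize}
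Altering $A_j$ changes none of $A_j\setminus T$, $A_j\cup P$ and $|A_j|$. Hence \emph{the altered bundle has the same variants as before}.

Call a state \emph{safe} if nobody envies $B\setminus g$, for any variant $B$ of any bundle and any $g\in B\cap T$.

\begin{lemma}\label{lem:safe}
A move makes no agent worse off, and takes a safe state to a safe state.
\end{lemma}

\begin{proof}
The first claim follows from monotonicity and the definition of a rotation. So unenvied sets stay unenvied, and only new variants have to be checked.

Suppose that a source $s$ receives $h$. The pool shrinks, so the other bundles gain no variants. If $B$ is a variant of $A_s\cup h$ and $g\in B\cap T$, then $B\setminus g$ was a variant of $A_s$. Nobody envies it, since $s$ was a source.

A rotation can create new variants only if it alters a bundle, and then only for a second loaded bundle. The altered bundle and the pool each contain an item of $T$, and $|T|\le3$. So the second bundle is $K\cup g$, with $g\in T$ and $K\cap T=\emptyset$. For its old and its new variants alike, safety asks just that nobody envies $K$.
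\end{proof}

\begin{lemma}\label{lem:source}
Let $U$ be a nonempty set of agents who together hold at most one loaded bundle, and suppose that no edge of the swap graph enters $U$ from outside. Then $O(n^2)$ rotations lead to a state whose swap graph has no cycle within $U$ and has a source in $U$.
\end{lemma}

\begin{proof}
A cycle within $U$ involves at most one loaded bundle, so it can be rotated. This changes neither the family of all variants of the bundles held in $U$, nor the bundles held outside $U$. Hence there is still no edge entering $U$, and we can repeat. The family has at most $n+2$ members, and every agent on a rotated cycle moves to a member that she strictly prefers. So after at most $n(n+1)$ rotations, the subgraph induced by $U$ is acyclic. Any of its sources is a source of the whole graph.
\end{proof}

\subsection{Allocating the tiers}

While at most one bundle is loaded, Lemma~\ref{lem:source} with $U=N$ lets us insert another item. With two loaded bundles there is one obstacle: a cycle through both might need the same pool item twice. We therefore arrange that no such cycle remains.

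\begin{proof}[Proof of Proposition~\ref{prop:three}]
The initial state $\mathcal C$ is vacuously safe. By Lemma~\ref{lem:safe}, any sequence of moves that empties the pool yields (a) and (b).

If $|T|\le2$, we apply Lemma~\ref{lem:source} with $U=N$ before each insertion. So let $|T|=3$. Insert one item in this way, and apply the lemma with $U=N$ again. We reach a state $\mathcal A$ whose swap graph $G$ is acyclic. Let $s$ be a source of $G$, and let $p$ hold the loaded bundle. If $s=p$, we give her a second item. There is still only one loaded bundle, so the lemma lets us insert the third. Assume from now on that $s\ne p$.

Call a state \emph{split} if exactly two agents $x,y$ hold loaded bundles, and $x$ cannot reach $y$ in the swap graph. It suffices to arrive at a split state. Indeed, the set $U$ of agents not reachable from $x$ then contains $y$ but not $x$, and no edge enters it. So Lemma~\ref{lem:source} provides a source for the last item.

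Write $A_p=K\cup a$ and $P=\{b,c\}$, where $K=A_p\setminus T$. Since $G$ is acyclic,
\begin{equation}\label{eq:below}
\text{no agent reachable from $p$ in $G$ envies $K\cup a$, $K\cup b$ or $K\cup c$.}
\end{equation}
This remains true after any further moves. We will now give one item to $s$. Doing so can create only edges that end at $s$, and can delete only edges that start at $s$ or end at $p$.

\smallskip
\noindent\textbf{Case 1:} No agent reachable from $p$ in $G$ envies $A_s\cup b$ or $A_s\cup c$.

\noindent Give $b$ to $s$. In $G$, agent $p$ could not reach the source $s$, and none of the agents she could reach gains an edge. So the state is split.

\smallskip
\noindent\textbf{Case 2:} Some agent $f$ reachable from $p$ in $G$ envies one of these sets, say $A_s\cup b$.

\noindent Give $b$ to $s$. If $s$ cannot reach $p$ in the new graph, the state is split. Otherwise, take a simple path from $s$ to $p$ in the new graph, and continue it by a path from $p$ to $f$ in $G$ (of length zero if $f=p$). By the remark preceding Case 1, both paths lie in both graphs. As $G$ is acyclic, together they form a simple path, which the new edge $f\to s$ closes to a cycle
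\[
s\to\dots\to q\to p\to\dots\to f\to s.
\]
Here $q$ is the predecessor of $p$, possibly $s$ herself. Rotate this cycle, letting $f$ take $A_s\cup b$ unaltered. This is a legal move, since only the bundle of $p$ may be altered. The loaded bundles now belong to $f$ and $q$.

We claim that $f$ cannot reach $q$, so that the state is split. Let $D$ be the set of agents reachable from $f$ in $G$. By acyclicity, $f$ is the only member of $D$ on the cycle. In particular $q\notin D$, and it is enough to show that no edge now leaves $D$. Let $d\in D$. By \eqref{eq:below}, she has no edge to $q$, and the other loaded bundle is held by $f\in D$. If $d$ envies an unloaded bundle, then it is a bundle $A_j$ of $\mathcal A$, and $d\to j$ was an edge of $G$. Hence $j\in D$, and $j\neq f$ by acyclicity. So $j$ was not on the cycle and still holds $A_j$. This proves the claim.

\smallskip
In total we use Lemma~\ref{lem:source} at most three times, with at most three insertions and one further rotation. These are $O(n^2)$ moves, and building and searching the swap graph takes $O(n^2)$ steps per move.
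\end{proof}

The theorem now follows as in the common ranking argument of \cite{PR}.

\begin{proof}[Proof of Theorem~\ref{thm:tiers}]
Start with empty bundles and process the tiers in order.\footnote{If the tiers are not part of the input, draw an arc $g\to h$ whenever $v_i(g)>v_i(h)$ for some $i$. No arc leads to an earlier tier, so each strongly connected component lies within a tier. The components, in topological order, form a common tiered ranking of size at most $3$.} Let $\mathcal C$ be an EFX allocation of the first $k-1$ tiers, and obtain $\mathcal A$ from Proposition~\ref{prop:three} with $T=M_k$. Fix agents $i,j$ and an item $g\in A_j$. We show that $i$ does not envy $A_j\setminus g$.

If $A_j$ does not meet $T$, it is a bundle of $\mathcal C$, and $v_i(A_j\setminus g)\le v_i(C_i)\le v_i(A_i)$ by (a). If $g\in T$, we use (b). Otherwise, $g$ lies in an earlier tier than some $h\in A_j\cap T$. Then \eqref{eq:exchange} with $S=A_j\setminus\{g,h\}$, followed by (b), gives
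\[
v_i(A_j\setminus g)\le v_i(A_j\setminus h)\le v_i(A_i).
\]
Thus $\mathcal A$ is EFX. Processing all the tiers takes $O(mn^4)$ steps.
\end{proof}

\section{Conclusions}

Both guarantees of \cite{MS} follow from small changes to envy cycle elimination: a weighted first round for a common top set, and a larger graph for tiers. The second proof applies to all monotone valuations that satisfy \eqref{eq:exchange}, a condition that does not compare items of the same tier.

A natural question is how large $T$ can be in Proposition~\ref{prop:three}, since any improvement carries over to Theorem~\ref{thm:tiers}. Our argument uses $|T|\le3$ both in Lemma~\ref{lem:safe} and to finish from a split state. The proposition fails for $|T|=8$, as one sees by starting from empty bundles in the example of \cite{AMM}. We do not know whether it holds for four items.

\end{document}
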